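\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{nots}[lemma]{Notation}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\dg}{\rightsquigarrow}

\begin{document}

\title[Nef classes on blow-ups of projective space]{Nef classes with unequal multiplicities on blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nef cone, fat points, degenerations, Seshadri constants.}
\subjclass{14C20, 14D06.}

\begin{abstract}
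We degenerate linear systems through fat points of different multiplicities without losing volume, and apply this to the blow-up of $\p^n$, $n\geq 12$, at any number of very general points. We prove that a class $dH-\sum m_iE_i$ with $m_1\geq m_2\geq\dots>0$ is nef if and only if $m_1+m_2\leq d$ and $\sum m_i^n\leq d^n$, provided that at most $2^{n-6}/n$ of the values taken by the $m_i$ occur fewer than $50n^2$ times. The multiplicities need not be small, and the number of different ones is not bounded. In particular, for $n\geq12$ the Seshadri constant of $r$ very general points of $\p^n$ is $r^{-1/n}$ for every $r\geq 2^n$.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\cc$.

Let $X_r$ be the blow-up of $\p^n$ at $r$ very general points, let $H$ be the pull-back of a hyperplane and let $E_1,\dots,E_r$ be the exceptional divisors.

Take a real class $dH-\sum m_iE_i$ with $m_1\geq\dots\geq m_r>0$, and put $m_2=0$ if $r=1$. If the class is nef, then its degree on the line through the first two points and its top self-intersection are non-negative, that is
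\begin{equation}\label{adm}
m_1+m_2\leq d\qquad\text{and}\qquad \sum_{i=1}^r m_i^n\leq d^n .
\end{equation}
A class satisfying (\ref{adm}) will be called {\em admissible}. The higher-dimensional form of Nagata's problem, with arbitrary multiplicities, is to decide which admissible classes are nef.

For $r\leq 2^n$ all of them are, because the cone of curves is then generated by lines \cite[Proposition~4.1]{CLO}. For equal multiplicities the question goes back to Iarrobino \cite{Ia}, and the case in which $r$ is an $n$-th power is treated in \cite{Ev}. OpenAI recently proved Nagata's conjecture \cite{OA1}, and the nefness of $H-r^{-1/n}\sum E_i$ for large $r$ in higher dimension \cite{OA2}. The accounts of Ito \cite[Theorem~1.1]{It} and of Laface and Ugaglia \cite[Theorem~1]{LU} bring the threshold for $r$ down to $3^n$. These results concern a single multiplicity, at most $d/3$. For symplectic ball packings with $n\geq3$, the two inequalities (\ref{adm}) are the only obstructions; this was conjectured by Siegel and Yao \cite{SY} and proved in \cite{OA3}. That theorem does not give nefness, and its algebraic counterpart fails for nine points of $\p^3$ (see Remark~\ref{cases}).

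In section~\ref{degen} we construct degenerations of linear systems whose members are polynomials in $n-1$ variables over the function field of a line. One of them produces many independent real parameters at once. Another uses these parameters to absorb a fat point, of any allowed size, into the ambient system.

Section~\ref{simplices} combines these degenerations into a packing theorem for simplices, which can be iterated.

Section~\ref{nef} contains the main result. Call a value {\em rare} if it occurs among the $m_i$, but fewer than $50n^2$ times. We prove that for $n\geq12$ {\em every admissible class with at most $2^{n-6}/n$ rare values is nef} (Theorem~\ref{main}). This determines the nef cone exactly on linear subspaces of arbitrarily large dimension, up to the wall $m_1+m_2=d$ and including the classes with $m_1>d/2$. For equal multiplicities it replaces the threshold $3^n$ by the optimal one, $2^n$. We also give a version for other polarized varieties. Classes with more rare values, and the dimensions $4\leq n\leq 11$, are not settled here.

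\section{Preliminaries}

Throughout, $n\geq3$ and $M=(m_1,\dots,m_r)$ is a finite list of positive real numbers. The union of lists is their concatenation. We write $a^+=\max\{a,0\}$.

Let $V$ be a finite-dimensional space of meromorphic functions on a connected complex manifold of dimension $n$, and let $q$ be a positive integer. We say that $M$ {\em empties $V$ in degree $q$} if there are distinct points $P_1,\dots,P_r$, at which the elements of $V$ are holomorphic, such that no non-zero $F\in V$ satisfies
\[
\mult_{P_i}F>qm_i\qquad\text{for all } i .
\]
This is the injectivity of a jet map, so it then holds on a dense open set of $r$-tuples. The property passes to subspaces. It is unaffected by restricting to a connected open subset or by changing coordinates. We use the same term for spaces of sections of a line bundle.

We need semicontinuity in the following form. Let $F_1,\dots,F_N$ be holomorphic functions of a point of the manifold and of a small parameter $t$, and let $V_t$ be their span for fixed $t\neq0$. The {\em limit} $V_0$ is spanned by the lowest non-zero $t$-coefficients of the non-zero combinations $\sum a_i(t)F_i$, with $a_i\in\cc\{t\}$. Some basis of $V_t$ converges to a basis of $V_0$. Hence, if $M$ empties $V_0$ in degree $q$, it empties $V_t$ in degree $q$ for all small $t\neq0$.

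As a special case, let $w$ be one of the coordinates of a chart, and substitute $tw$ for $w$. The limit of $V$ is spanned by the {\em initial terms}, i.e.\ the terms of lowest order in $w$, of its elements. So $M$ empties $V$ as soon as it empties a space containing these initial terms.

Emptiness gives nefness through the following theorem of de Fernex, K\"uronya and Lazarsfeld \cite[Theorem~A]{FKL}. Let $D$ and $A$ be divisors on a smooth projective $n$-fold, with $A$ very ample and $D$ not ample. Then there is an $i>0$ such that, for every small rational $t>0$, one has $h^i(k(D-tA))\geq Ck^n$ for some $C>0$ and for arbitrarily large $k$ clearing the denominator of $t$.

\begin{lemma}\label{criterion}
Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$. Suppose that $\sum m_i^n=L^n$ and that $M$ empties $H^0(X,qL)$ in degree $q$ for every $q$. Then $L-\sum m_iE_i$ is nef on the blow-up of $X$ at very general points. The same is true for every sublist of $M$.
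\end{lemma}

\begin{proof}
Choose the points so that each of the countably many systems $|qL-\sum a_iE_i|$, with $a_i\in\z_{\geq0}$, has its least possible dimension. This choice does not depend on the numbers $m_i$.

The map from $H^0(X,qL)$ to the jets of orders $\lfloor qm_i\rfloor$ at the points is injective. Its source and its target both have dimension $L^nq^n/n!+O(q^{n-1})$, so its cokernel has dimension $O(q^{n-1})$. For large $q$ and integers $0\leq a_i\leq qm_i$, the group $H^1(qL-\sum a_iE_i)$ is a quotient of this cokernel, and the groups $H^i$ with $i\geq2$ vanish.

Let $U$ be the cone of classes $aL-\sum a_iE_i$ with $0<a_i<am_i$. It is open in the span of $L$ and the $E_i$, and this span contains a very ample divisor $A$. If $D\in U$ is integral, then $D-tA\in U$ for small $t$, so the higher cohomology of $k(D-tA)$ has dimension $O(k^{n-1})$. By the theorem just quoted, $D$ is ample. As $L-\sum m_iE_i$ lies in the closure of $U$, it is nef.

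Nefness amounts to $L\cdot C\geq\sum m_i\mult_{P_i}C$ for all curves $C\subset X$, and this remains true when some terms are omitted.
\end{proof}

\section{Degeneration of linear systems over a line}\label{degen}

\subsection{Tubes and simplices}
~\\
We use variables $x$ and $y=(y_1,\dots,y_{n-1})$, and exponents $u\in\z_{\geq0}^{n-1}$. Vectors are compared componentwise. For $h\in\rr_{>0}^{n-1}$ put
\[
\lambda_h(q,u)=q-\sum_{j=1}^{n-1}\frac{u_j}{h_j},\qquad \Pi h=h_1\cdots h_{n-1}.
\]

A {\em tube} $\ct$ consists of a finite set of {\em places} and of a real function $d_p(q,u)$ for each place $p$. The sum of these functions is the {\em thickness} of $\ct$. We require that, for each $q$, the thickness be negative for all but finitely many $u$. Once the places are positioned at distinct points of $\p^1$, we set $d_p=0$ at all other points and define
\[
V_q(\ct)=\Big\{\sum_u f_u(x)y^u\ :\ f_u\in\cc(x),\ \ \ord_pf_u\geq-d_p(q,u)\ \text{ for all }p\in\p^1\Big\}.
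\]
If no place is at $\infty$, this space has the basis
\begin{equation}\label{basis}
x^iy^u\prod_p(x-p)^{-\lfloor d_p(q,u)\rfloor},\qquad 0\leq i\leq\sum_p\lfloor d_p(q,u)\rfloor .
\end{equation}

We say that $M$ {\em empties} $\ct$ if, for every $q$, there is a position of the places for which $M$ empties $V_q(\ct)$ in degree $q$. We write $\ct\dg\ct'$ if every list which empties $\ct'$ also empties $\ct$. For instance, this holds if $\ct'$ is obtained by increasing the functions of $\ct$.

The {\em simplex} $\Delta(\ell;h)$ is the tube with one place and with function $\ell\lambda_h$, where $\ell>0$. With the place at $\infty$, its space $V_q$ is spanned by the monomials $x^iy^u$ such that $i/\ell+\sum u_j/h_j\leq q$. Its {\em volume} is $\ell\,\Pi h$. A list $M$ {\em fills} a simplex if it empties it and $\sum m_i^n$ equals its volume. Clearly $(m)$ fills $\Delta(m;m,\dots,m)$.

A tube is {\em truncated at $u_j\leq gq$} by keeping in $V_q$ only the exponents which satisfy this inequality. The terminology above applies to truncated tubes as well.

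\subsection{Merging places and cutting off a simplex}

\begin{lemma}\label{merge}
Let $\ct'$ be obtained from $\ct$ by merging two places $p,p'$ into one place with function $d_p+d_{p'}$. Then $\ct\dg\ct'$.
\end{lemma}

\begin{proof}
As $p'$ tends to $p$, the functions (\ref{basis}) converge to linearly independent elements of $V_q(\ct')$.
\end{proof}

The next lemma is a weighted form of a known degeneration, in which one blows up a point of the central fibre and moves a group of fat points to the exceptional component; see Biran \cite{Bi}, Buckley and Zompatori \cite{BZ}, and De Volder and Laface \cite[\S3]{DL}. Here some of the places move together with the points.

\begin{lemma}\label{cut}
Let $S$ be a possibly empty set of places of $\ct$ whose functions are linear, and put $D=\sum_{p\in S}d_p$. Let $\kappa>0$ and $\mu\in\rr^{n-1}_{>0}$. Let $\ct'$ consist of the places in $S$ and of one more place, with function $\kappa\lambda_\mu-D$. Let $\ct''$ be obtained from $\ct$ by replacing $S$ with a single place, with function $D-\kappa\lambda_\mu^+$. If $M'$ empties $\ct'$ and $M''$ empties $\ct''$, then $M'\cup M''$ empties $\ct$.
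\end{lemma}

\begin{proof}
Fix $q$, and choose suitable positions and general points for $\ct'$ and for $\ct''$. We may assume that the extra place of $\ct'$ is $\infty$, that the new place of $\ct''$ is $0$, and that all other places are finite. Write $\kappa\lambda_\mu-D=c-w\cdot u$, and for real $t>0$ put
\[
\sigma_t(x,y)=(tx,\,t^{w_1}y_1,\dots,t^{w_{n-1}}y_{n-1}).
\]
Position each $p\in S$ at $tp$, and the other places of $\ct$ as in $\ct''$. Take the points chosen for $M''$, together with the images under $\sigma_t$ of those chosen for $M'$. Suppose that, along a sequence $t\to0$, there is a non-zero $F_t=\sum f_{u,t}y^u\in V_q(\ct)$ with the prescribed multiplicities at all these points.

Normalize the coefficients of $F_t$ in the basis (\ref{basis}) and pass to a subsequence, so that $F_t\to F_0\neq0$. The limit has the multiplicities prescribed by $M''$, hence it is not in $V_q(\ct'')$. Only the condition at $0$ can fail. Since $\ord_0f_{u,0}\geq-D$ for all $u$, it fails at an exponent with $\lambda_\mu>0$. Thus
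\begin{equation}\label{fails}
\ord_0f_{u,0}<c-w\cdot u\qquad\text{for some }u .
\end{equation}

Near $x=0$ write
\[
f_{u,t}=\prod_{p\in S}(x-tp)^{-\lfloor d_p(q,u)\rfloor}\sum_{i\geq0}c_{u,i}(t)x^i .
\]
These power series converge uniformly on a fixed disc as $t\to0$. We get
\[
F_t\circ\sigma_t=\sum_{u,i}c_{u,i}(t)\,t^{b(u,i)}\,\Phi_{u,i},
\]
where
\[
\Phi_{u,i}=x^iy^u\prod_{p\in S}(x-p)^{-\lfloor d_p(q,u)\rfloor},\qquad
b(u,i)=i-\sum_{p\in S}\lfloor d_p(q,u)\rfloor+w\cdot u .
\]
The function $\Phi_{u,i}$ lies in $V_q(\ct')$ exactly when $b(u,i)\leq c$. By (\ref{fails}), one of the corresponding coefficients $c_{u,i}(t)$ has a non-zero limit. The terms with $b(u,i)>c$ add up to $O(t^{c+\epsilon})$, locally uniformly, for some $\epsilon>0$.

Divide $F_t\circ\sigma_t$ by the largest of the numbers $|c_{u,i}(t)|t^{b(u,i)}$ with $b(u,i)\leq c$. A subsequence then converges to a non-zero element of $V_q(\ct')$ with the multiplicities prescribed by $M'$. This is a contradiction.
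\end{proof}

\begin{rem}\label{equal}
The list of $k$ copies of $m$ fills $\Delta(km;\mu)$, where $\mu=(m,\dots,m)$. Indeed, for $k\geq2$ apply Lemma~\ref{cut} with $S=\emptyset$ and $\kappa=m$. As $-\lambda_\mu^+\leq-\lambda_\mu$, Lemma~\ref{merge} gives $\ct''\dg\Delta((k-1)m;\mu)$, and we conclude by induction.
\end{rem}

\subsection{Creating places}
~\\
The idea of drawing a real parameter from a nodal curve is that of \cite{OA1,OA2}, and Bruce \cite{Br} implements it with a semistable model whose dual graph is a cycle. We use a hyperelliptic curve acquiring $s+1$ nodes, which yields $s$ parameters.

\begin{lemma}\label{create}
Let $\tilde h$ be obtained from $h$ by doubling $h_j$. Suppose that $s+1\leq\ell/(4h_j)$, and let $\theta_1,\dots,\theta_s>0$ satisfy $\sum\theta_i<\ell/2$. Then $\Delta(\ell/2;\tilde h)\dg\ct$, where $\ct$ is the tube with functions
\[
\theta_1\lambda_h,\ \dots,\ \theta_s\lambda_h,\ \ (\ell-\textstyle\sum\theta_i)\lambda_h .
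\]
\end{lemma}

\begin{proof}
Put $\theta_0=\ell/2-\sum_{i\geq1}\theta_i$. By Lemma~\ref{merge} we may replace $\ct$ by the tube with function $\theta_i\lambda_h$ at a finite place $p_i$, for $0\leq i\leq s$, and with function $(\ell/2)\lambda_h$ at $\infty$. Fix $q$ and the positions $p_i$. Choose positive integers $l_i$ such that the numbers
\[
\theta_i'=\frac{\ell}{2}\cdot\frac{1/l_i}{1/l_0+\dots+1/l_s}
\]
are so close to the $\theta_i$ that $\lfloor\theta_i'\lambda\rfloor\leq\theta_i\lambda$ for the finitely many non-negative values $\lambda$ of $\lambda_h(q,u)$.

Write $y$ for $y_j$, and put
\[
g=\prod_{i=0}^s(x-p_i),\qquad R=\prod_{i=0}^s\big((x-p_i)^2-t^{l_i}\big),\qquad w=y^2-R .
\]
For small $t\neq0$ the polynomial $w$ is irreducible. Give $x$ the weight $2/\ell$ and $y$ the weight $1/(2h_j)$. By the bound on $s$, the weighted degree of $w$ is $1/h_j$. Let $y^\pm=\pm g+O(t)$ be the two square roots of $R$. They are holomorphic for $t$ small and $x$ in a disc away from the $p_i$. Near the branch $y=y^+$ we can use $w$ as a coordinate in place of $y$.

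In an element of $V_q(\Delta(\ell/2;\tilde h))$, write the coefficient of $\prod_{i\neq j}y_i^{u_i}$ as $w^{u_j}G(x,y)$, with $G$ not divisible by $w$. Then $G$ has weighted degree at most $\lambda=\lambda_h(q,u)$, and the initial term is $w^{u_j}G(x,y^+)$. We first pass to initial terms and then let $t\to0$. By semicontinuity it is enough to prove the following assertion.

{\em Let $G\in\cc\{t\}[x,y]$ have weighted degree at most $\lambda$, and suppose $G(x,y^+)\neq0$. Then the lowest $t$-coefficient of $G(x,y^+)$ is a rational function with poles of order at most $\theta_i'\lambda$ at $p_i$, at most $\ell\lambda/2$ at $\infty$, and with no other poles.}

Since $w$ is irreducible over $\cc((t))$, we also have $G(x,y^-)\neq0$. Write
\[
G(x,y^\pm)=t^{v_\pm}G_\pm(x)+\text{higher order terms},\qquad G_\pm\neq0 .
\]
We have $y^\pm=\pm g\prod(1-t^{l_i}/(x-p_i)^2)^{1/2}$. So the $t$-coefficients of $y^\pm$ are rational functions with poles only at the $p_i$ and at $\infty$, the latter of order at most $s+1\leq\ell/(4h_j)$. It follows that $G_\pm$ has poles only at these points, and that its pole at $\infty$ has order at most $\ell\lambda/2$. In particular
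\begin{equation}\label{degree}
\sum_i\ord_{p_i}G_-\leq\ell\lambda/2 .
\end{equation}

Fix $i$ and put $z=x-p_i$. Then $R=(z^2-t^{l_i})e^2$, where $e\in\cc[[z,t]]$ is a unit with $e(z,0)=g/z$. On $w=0$, the elements $U=z+y/e$ and $U'=z-y/e$ satisfy $UU'=t^{l_i}$. Expanding $G$ in $U,U',t$ and using this relation, we get $G=\sum_{k\in\z}c_k(t)U^k$.

On the branch $y^+$ we have $U=2z+O(t)$. Hence $v_+=\min_k\ord_tc_k$, and $\ord_{p_i}G_+$ is the least $k$ at which this minimum is attained. On the branch $y^-$ we have $U'=2z+O(t)$ and $U=t^{l_i}/U'$, hence $v_-=\min_k(\ord_tc_k+kl_i)$. Therefore $v_-\leq v_++l_i\ord_{p_i}G_+$. Together with the symmetric inequality, this gives
\[
\ord_{p_i}G_+\geq-\frac{v_+-v_-}{l_i},\qquad \ord_{p_i}G_-\geq\frac{v_+-v_-}{l_i}.
\]
The second inequality and (\ref{degree}) yield $(v_+-v_-)\sum 1/l_i\leq\ell\lambda/2$. The first then yields $\ord_{p_i}G_+\geq-\theta_i'\lambda$.
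\end{proof}

\subsection{Expanding along a graph}\label{graph}
~\\
The last two degenerations take initial terms along a hypersurface $y_j=\varphi(x)$. When $\varphi$ is a monomial this is the compression of \cite{OA2} (see also \cite{It,LU}), which is related to the method of Dumnicki \cite{Du}.

Fix $j$, and write $y=y_j$ and $a=u_j$. We work with $q$ and the other exponents fixed. A linear function $d_p$ then has the form $c_p+w_pa$, and we call $w_p$ its {\em slope}. At a point which is not a place, $c_p=w_p=0$. By Gauss's lemma
\[
v_p\Big(\sum f_ay^a\Big)=\min_a\,(\ord_pf_a+aw_p)
\]
is a valuation on $\cc(x)[y]$, and the condition at $p$ reads $v_p(F)\geq-c_p$.

Let $\varphi\in\cc(x)$ and $F=(y-\varphi)^aG$ with $G(\varphi)\neq0$. In the coordinate $y-\varphi$, the initial term of $F$ has exponent $a$ and coefficient $G(\varphi)$. If $\ord_p\varphi\geq w_p$, then $v_p(y-\varphi)=w_p$, and so
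\begin{equation}\label{unchanged}
\ord_pG(\varphi)\geq v_p(G)\geq-c_p-aw_p .
\end{equation}
At such a point the initial terms satisfy the same condition as before.

For a place $o$ we put
\[
\varepsilon(o)=\sum_{p\neq o}\big(\lceil w_p\rceil-w_p\big).
\]
This is at most the number of places other than $o$.

\begin{lemma}\label{lower}
Let $\ct$ be a tube with linear functions and with thickness $\ell\lambda_h$. Let $0<g<h_j$, let $h'$ be obtained from $h$ by replacing $h_j$ with $g$, and put
\[
\ell'=\ell h_j/g,\qquad\delta=\ell/h_j,\qquad\delta'=\ell/g .
\]
Suppose that a place $o$ satisfies $w_o-(\delta'-\delta)\in\z$ and $\varepsilon(o)\leq\delta'$.
\begin{enumerate}
\item We have $\ct\dg\ct'$, where $\ct'$ differs from $\ct$ only at $o$ and has thickness $\ell'\lambda_{h'}$.
\item Put $\xi=1-g/h_j$, $\mu_j=g$, and $\mu_i=\xi h_i$ for $i\neq j$. Let $\ct_g$ be the truncation of $\ct$ at $u_j\leq gq$. Then $\ct_g\dg\ct''$, where the untruncated tube $\ct''$ differs from $\ct$ only at $o$ and has thickness $\ell'\lambda_{h'}-\xi^2\ell'\lambda_\mu^+$.
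\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=w_o-(\delta'-\delta)$. As $\sum w_p=-\delta$, we have
\[
e+\sum_{p\neq o}\lceil w_p\rceil=\varepsilon(o)-\delta'\leq0 .
\]
So, for any position of the places, there is a $\varphi\in\cc(x)$ with $\ord_o\varphi=e$ and with $\ord_p\varphi\geq w_p$ at every other point of $\p^1$. By (\ref{unchanged}), only the condition at $o$ changes.

Let $F=(y-\varphi)^aG$ as above, and let $b$ be the degree of $G$ in $y$. Since $v_o(y-\varphi)=e$, we have $v_o(G)\geq-c_o-ae$, and therefore
\[
\sum_pv_p(G)\geq-\sum_pc_p+a\delta'=-\ell\lambda_{h'}(q,u).
\]
The leading coefficient of $G$ has order at least $v_p(G)-bw_p$ at each $p$, and its orders add up to zero. Hence $b\delta\leq\ell\lambda_{h'}$, that is, $b\leq h_j\lambda_{h'}$. Moreover
\[
\ord_oG(\varphi)\geq v_o(G)-b(w_o-e)\geq-c_o-ae-(\delta'-\delta)b .
\]
So if $\beta(q,u)$ is an upper bound for $b$, the initial terms lie in the tube which differs from $\ct$ only at $o$ and has thickness $\ell\lambda_{h'}+(\delta'-\delta)\beta$.

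Note that $(\delta'-\delta)h_j=\ell'-\ell=\xi\ell'$. Taking $\beta=h_j\lambda_{h'}$ gives (1). In case (2) we also have $b\leq gq-a$, and we take
\[
\beta=\min\{h_j\lambda_{h'},\,gq-a\}=h_j(\lambda_{h'}-\xi\lambda_\mu^+).\qedhere
\]
\end{proof}

Lemmas \ref{cut} and \ref{lower}(2) leave a non-linear term $-\kappa\lambda_\mu^+$ at one place. The next lemma stretches this term in one direction, keeping $\kappa\,\Pi\mu$ fixed. It does not decrease $h$, and this is why no smallness assumption will be needed.

\begin{lemma}\label{absorb}
Let $\ct$ have thickness $\ell\lambda_h-\kappa\lambda_\mu^+$, with $\kappa>0$ and $\mu_j\leq h_j$. Suppose that $d_o=A-\kappa\lambda_\mu^+$ with $A$ linear of slope $w_o$, and that the other functions are linear. Assume that
\[
w_o+\kappa/h_j\in\z\qquad\text{and}\qquad\varepsilon(o)\leq(\ell-\kappa)/h_j .
\]
Then $\ct\dg\ct'$, where $\ct'$ is obtained by replacing, in $d_o$, the number $\kappa$ with $\kappa\mu_j/h_j$ and the number $\mu_j$ with $h_j$.
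\end{lemma}

\begin{proof}
Put $\alpha=\kappa/h_j$ and $\rho=\kappa/\mu_j\geq\alpha$. We have
\[
w_o+\alpha+\sum_{p\neq o}\lceil w_p\rceil=\varepsilon(o)-(\ell-\kappa)/h_j\leq0 .
\]
So there is a $\varphi$ with $\ord_o\varphi=w_o+\alpha$ and with $\ord_p\varphi\geq w_p$ elsewhere. Again only the condition at $o$ changes.

Write $A=c_o+w_oa$ and $\kappa\lambda_\mu=\gamma-\rho a$. Let $v^\sigma$ be the valuation at $o$ defined with the slope $w_o+\sigma$. The condition at $o$ is the pair of inequalities
\[
v^0(F)\geq-c_o,\qquad v^\rho(F)\geq-c_o+\gamma .
\]
Now $v^0(y-\varphi)=w_o$ and $v^\rho(y-\varphi)=w_o+\alpha$. So for $F=(y-\varphi)^aG$ we get
\[
v^0(G)\geq-A,\qquad v^\rho(G)\geq-A+\gamma-\alpha a .
\]
The function $\sigma\mapsto v^\sigma(G)$ is non-decreasing and concave, and $0<\alpha\leq\rho$. Therefore
\[
\ord_oG(\varphi)\geq v^\alpha(G)\geq-A+\frac{\alpha}{\rho}\,(\gamma-\alpha a)^+ .
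\]
Since $\alpha/\rho=\mu_j/h_j$, this is the condition of $\ct'$ at $o$.
\end{proof}

\begin{rem}\label{spectator}
The proofs of Lemmas \ref{merge}, \ref{create} and \ref{lower}(1) treat each power of $y_i$, $i\neq j$, separately. So these lemmas remain true if both tubes are truncated in the same way in such a variable.
\end{rem}

\section{Applying the degenerations to packings of simplices}\label{simplices}

Our aim in this section is the next statement.

\begin{theor}\label{packing}
Let $h\in\rr_{>0}^{n-1}$ and $K=\max h_j$. For $i=1,\dots,N$ let $M_i$ fill a simplex $\Delta(\kappa_i;\mu^i)$ with $\mu^i\leq h$, and define $\ell$ by $\ell\,\Pi h=\sum\kappa_i\Pi\mu^i$. If $\ell\geq8nNK$, then $M_1\cup\dots\cup M_N$ fills $\Delta(\ell/2;\tilde h)$, where $\tilde h$ is obtained by doubling any one entry of $h$.
\end{theor}

The proof keeps count of the parameters supplied by Lemma~\ref{create}.

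\begin{nots}\label{free}
Fix $K>0$ and $\eta\in(0,K]^{n-1}$. A place is {\em free} if its function is $\theta\lambda_\eta$ with $0<\theta\leq K$. Its slope in the direction $j$ is $-\theta/\eta_j$. So for any one $j$, the choice of $\theta$ can give this slope any prescribed value modulo $\z$.

We say that $M$ {\em empties $[\ell;h]_s$} if, for some choice of the numbers $\theta$, it empties the tube of thickness $\ell\lambda_h$ which has $s$ free places and one further place. We call the further place the {\em sink}; its function is determined by the thickness. Thus $[\ell;h]_0=\Delta(\ell;h)$. By Lemma~\ref{merge}, a list which empties $[\ell;h]_s$ also empties $[\ell;h]_{s+1}$.
\end{nots}

\begin{claim}\label{claim lower}
Let $\mu\leq\mu'$ and $\kappa\,\Pi\mu=\kappa'\,\Pi\mu'$. Suppose that $\kappa'\geq n\mu'_j$ whenever $\mu_j<\mu_j'$. If $M$ empties $\Delta(\kappa;\mu)$, then it empties $[\kappa';\mu']_{n-1}$.
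\end{claim}

\begin{proof}
Start with a tube of thickness $\kappa'\lambda_{\mu'}$ with $n-1$ free places and a sink. For each $j$ with $\mu_j<\mu_j'$, apply Lemma~\ref{lower}(1) with $g=\mu_j$. As $o$ we take a free place whose $\theta$ is chosen to satisfy the congruence, and afterwards we merge $o$ with the sink. The number $\ell$ of that lemma only increases along the way, so at each step $\varepsilon(o)<n\leq\kappa'/\mu_j'\leq\delta'$. Merging the remaining places, we arrive at $\Delta(\kappa;\mu)$.
\end{proof}

\begin{claim}\label{claim absorb}
Let $\mu\leq h\leq(K,\dots,K)$ and $\ell-\kappa\geq(s+n)K$. Suppose that $M$ empties $[\ell-\kappa\,\Pi\mu/\Pi h\,;h]_s$, and let $A$ be any linear function. Consider the tubes of thickness $\ell\lambda_h-\kappa\lambda_\mu^+$ which consist of a place $o$ with function $A-\kappa\lambda_\mu^+$, of $s+n-1$ free places and of a sink. Then $M$ empties one of them.
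\end{claim}

\begin{proof}
Give $s$ of the free places the numbers $\theta$ provided by the hypothesis on $M$. For $j=1,\dots,n-1$ in turn, merge one of the other free places with $o$ and apply Lemma~\ref{absorb}. The number $\theta$ of the merged place is chosen so that the congruence of that lemma holds. The inequality holds because $\varepsilon(o)<s+n$ and $\kappa$ never increases.

At the end the non-linear term is $-\bar\kappa\lambda_h^+$, where $\bar\kappa=\kappa\,\Pi\mu/\Pi h$. We increase it to $-\bar\kappa\lambda_h$ and merge $o$ with the sink. The resulting tube is emptied by $M$.
\end{proof}

\begin{lemma}\label{induction}
Let $h\leq(K,\dots,K)$, and let $M_i$, $\Delta(\kappa_i;\mu^i)$ and $\ell$ be as in the first two sentences of Theorem~\ref{packing}. If $\ell\geq2nNK$, then $M_1\cup\dots\cup M_N$ empties $[\ell;h]_{(2N-1)(n-1)}$.
\end{lemma}

\begin{proof}
For $N=1$ this is Claim~\ref{claim lower}. Let $N\geq2$, and assume that $\Delta(\kappa_1;\mu^1)$ has the least volume. Put
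\[
\ell''=\ell-\kappa_1\Pi\mu^1/\Pi h,\qquad s=(2N-3)(n-1).
\]
Then $\ell''\geq\ell(N-1)/N\geq2n(N-1)K$. By induction, $M''=M_2\cup\dots\cup M_N$ empties $[\ell'';h]_s$.

For $0\leq\tau\leq K$ put
\[
\mu'_j=\min\{h_j,\max\{\mu^1_j,\tau\}\},\qquad\kappa'=\kappa_1\Pi\mu^1/\Pi\mu' .
\]
If $\kappa'\geq nK$ for $\tau=K$, take $\tau=K$; then $\mu'=h$. Otherwise take, by continuity, a value of $\tau$ with $\kappa'=n\tau$; then $\kappa'\leq nK$. In both cases $\kappa'\geq n\tau$, and $\mu_j'\leq\tau$ whenever $\mu_j^1<\mu_j'$. So $M_1$ empties $[\kappa';\mu']_{n-1}$ by Claim~\ref{claim lower}.

Apply Lemma~\ref{cut}, with $S$ consisting of the $n-1$ free places just obtained. The tube $\ct''$ has thickness $\ell\lambda_h-\kappa'\lambda_{\mu'}^+$. It consists of a place with function $D-\kappa'\lambda_{\mu'}^+$, of $s+n-1$ free places and of a sink. We must choose these free places so that $M''$ empties $\ct''$.

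If $\mu'=h$, increase $-\kappa'\lambda_h^+$ to $-\kappa'\lambda_h$ and merge this place with the sink. This leads to $[\ell'';h]_{s+n-1}$, which $M''$ empties. If $\kappa'\leq nK$, then $\ell-\kappa'\geq(2N-1)nK\geq(s+n)K$, and Claim~\ref{claim absorb} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
Take $\eta=h$ and $s=(2N-1)(n-1)$. By Lemma~\ref{induction} the union of the $M_i$ empties $[\ell;h]_s$. We have $s+1\leq2nN\leq\ell/(4K)$, and the numbers $\theta$ add up to at most $sK<\ell/2$. So the union empties $\Delta(\ell/2;\tilde h)$ by Lemma~\ref{create}. The volumes agree by the definition of $\ell$.
\end{proof}

\subsection{Iterating the construction}
~\\
Theorem~\ref{packing} turns many filled simplices into one. Repeating it removes the bound on the number of different multiplicities. Recall that a value of a list is rare if it occurs fewer than $50n^2$ times. We put $J=\lceil n/4\rceil$.

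\begin{lemma}\label{iterate}
Let $M$ be a non-empty list without rare values, with largest entry $m$.
\begin{enumerate}
\item $M$ is a union of at most $J+1$ lists, each of which fills a simplex $\Delta(\kappa;\mu)$ with $\mu\leq(2m,m,\dots,m)$.
\item $M$ fills a simplex $\Delta(\kappa;2m,2m,m,\dots,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on the length of $M$.

(1) For $i=1,\dots,J$ consider the entries which lie in the interval
\[
\big(2^{-4i/n}m,\ 2^{-4(i-1)/n}m\big].
\]
Suppose they take $N\geq1$ values, the largest being $g$. By Remark~\ref{equal}, the entries equal to a given value fill a simplex with $\mu\leq h=(g,\dots,g)$. The $n$-th power of each entry is at least $g^n/16$, so the number $\ell$ of Theorem~\ref{packing} satisfies
\[
\ell\geq50n^2Ng/16\geq8nNg .
\]
Hence the entries in this interval fill a simplex with $\mu=(2g,g,\dots,g)$.

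The entries outside these $J$ intervals are at most $m/2$. If there are any, they fill a simplex with $\mu\leq(m,\dots,m)$, by part (2) for a shorter list.

(2) Apply Theorem~\ref{packing} to the lists of (1), with $h=(2m,m,\dots,m)$ and $K=2m$, doubling the second entry. This is allowed because $m$ occurs at least $50n^2$ times, so that
\[
\ell\geq25n^2m\geq4n(n+7)m\geq8n(J+1)K .\qedhere
\]
\end{proof}

\section{The nefness of admissible classes on blow-ups of $\p^n$ with $n\geq12$}\label{nef}

We now come to the result announced in the introduction.

\begin{theor}\label{main}
Let $n\geq12$ and let $X_r$ be the blow-up of $\p^n$ at $r$ very general points. Let $m_1\geq\dots\geq m_r>0$ be real numbers, and suppose that at most $2^{n-6}/n$ of their values occur fewer than $50n^2$ times. Then $dH-\sum m_iE_i$ is nef if and only if
\[
m_1+m_2\leq d\qquad\text{and}\qquad\sum_{i=1}^rm_i^n\leq d^n .
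\]
\end{theor}

\begin{rem}\label{cases}
For $n\geq12$ the theorem includes the following statements.
\begin{enumerate}
\item[(i)] Divide the points into any number of groups of at least $50n^2$ points, and at most $2^{n-6}/n$ further groups of arbitrary size. On the subspace of classes whose multiplicities are constant on each group, the nef cone is given by $m_i\geq0$ and (\ref{adm}).
\item[(ii)] Every admissible integral class with $d\leq2^{n-6}/n$ is nef.
\item[(iii)] For all $r\geq2^n$ the class $H-r^{-1/n}\sum E_i$ is nef, while for $2\leq r<2^n$ it is not admissible. Intersecting with its $(n-1)$-st power shows that a hypersurface with multiplicity $m$ at $r\geq2^n$ very general points has degree at least $mr^{1/n}$, as predicted by Iarrobino \cite{Ia}.
\end{enumerate}
Some restriction on $n$ is necessary. For nine points of $\p^3$ the class $H-9^{-1/3}\sum E_i$ is admissible, but its square on the quadric through the points is $2-9^{1/3}<0$.
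\end{rem}

The largest multiplicity may exceed $d/2$, so we treat it separately. We use Notation~\ref{free} with $K=1$ and $\eta=(1,1,\frac12,\dots,\frac12)$.

\begin{prop}\label{big point}
Let $n\geq12$ and $0<m<1$, and put
\[
h=(1,\,1-m,\,\tfrac12,\dots,\tfrac12),\qquad\ell=2^{n-3}\,\frac{1-m^n}{1-m},\qquad s=2^{n-4}-n-1 .
\]
If $M$ empties $[\ell;h]_s$, then $(m)\cup M$ empties $H^0(\p^n,\mathcal O(q))$ in degree $q$ for every $q$.
\end{prop}

\begin{proof}
Put $g=1-m$. A polynomial of degree at most $q$, regarded as a section of $\mathcal O(q)$, can have multiplicity greater than $qm$ at the point at infinity of the $y_2$-axis only if its degree in $y_2$ is at most $gq$. So it is enough to show that $M$ empties $\Delta(1;1,\dots,1)$ truncated at $u_2\leq gq$. In the first two steps below we keep this truncation, as Remark~\ref{spectator} allows.

First apply Lemma~\ref{lower}(1) for $j=4,\dots,n-1$, each time lowering the $j$-th entry from $1$ to $\frac12$. There is only one place, and $w_o$, $\delta$ and $\delta'$ are integers, so the hypotheses hold. We reach
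\[
\Delta(2^{n-4};1,1,1,\tfrac12,\dots,\tfrac12).
\]

Next apply Lemma~\ref{create} with $j=3$. We reach a tube of thickness $2^{n-3}\lambda_\eta$ with a sink and $2^{n-4}-1=s+n$ free places. The numbers $\theta\in(0,1]$ can be chosen at will.

Then apply Lemma~\ref{lower}(2) with $j=2$. As $o$ we take a free place whose $\theta$ satisfies the congruence. Here $\xi=m$ and $\ell'=\delta'=2^{n-3}/g$, and $\varepsilon(o)<2^{n-4}<\delta'$. We reach an untruncated tube which consists of $o$, of $s+n-1$ free places and of the sink. Its thickness is $\ell'\lambda_h-\kappa\lambda_\mu^+$, where
\[
\kappa=m^2\ell',\qquad\mu=(m,\,g,\,\tfrac m2,\dots,\tfrac m2)\leq h .
\]

Finally, we have
\[
\ell'-\kappa=2^{n-3}(1+m)\geq s+n,\qquad\ell'-\kappa\,\Pi\mu/\Pi h=(1-m^n)\ell'=\ell .
\]
By Claim~\ref{claim absorb}, the remaining free places can be chosen so that $M$ empties this tube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
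We saw in the introduction that the two inequalities are necessary. Assume that they hold, and scale so that $d=1$. If $m_1=1$, the class is $H-E_1$, which is nef. So let $m_1<1$.

If $\sum m_i^n<1$, append a large number of equal small entries so that the sum becomes $1$. This keeps the class admissible and adds no rare value. By Lemma~\ref{criterion} we may therefore assume that $\sum m_i^n=1$, and we must show that $(m_1,\dots,m_r)$ empties $H^0(\p^n,\mathcal O(q))$ in degree $q$ for all $q$. Let $h,\ell,s$ be as in Proposition~\ref{big point} with $m=m_1$. It is enough to prove that $M=(m_2,\dots,m_r)$ empties $[\ell;h]_s$.

The list $M$ has at most $2^{n-6}/n+1$ rare values. We apply Remark~\ref{equal} to each of them, and Lemma~\ref{iterate}(1) to the remaining entries. This writes $M$ as a union of $N\geq1$ lists, each filling a simplex with $\mu\leq(2m_2,m_2,\dots,m_2)$. As $n\geq12$, we have $J+2\leq2^{n-6}/n$, and so
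\[
N\leq\frac{2^{n-6}}n+J+2\leq\frac{2^{n-5}}n .
\]
The inequality $m_1+m_2\leq1$ gives $m_2\leq1-m_1$ and $m_2\leq\frac12$. Hence $\mu\leq h$ for all these simplices. Their volumes add up to $1-m_1^n=\ell\,\Pi h$. Moreover
\[
\ell\geq2^{n-3}\geq2nN
\]
and
\[
(2N-1)(n-1)\leq2nN-n-1\leq s .
\]
By Lemma~\ref{induction}, $M$ empties $[\ell;h]_s$.
\end{proof}

\subsection{Other polarized varieties}
~\\
When the degree is large, Theorem~\ref{packing} applies directly, in every dimension $n\geq3$.

\begin{theor}
Let $L$ be a very ample line bundle on a smooth projective variety $X$ of dimension $n\geq3$, with $L^n\geq4n^2$. Let $0<m_i\leq\frac12$, and suppose that at most $L^n/(4n)-n$ of the values of the $m_i$ are rare. Then $L-\sum m_iE_i$ is nef on the blow-up of $X$ at very general points if and only if $\sum m_i^n\leq L^n$.
\end{theor}

\begin{proof}
The condition is necessary. For the converse we may assume as before that $\sum m_i^n=L^n$. By Remark~\ref{equal} and Lemma~\ref{iterate}(1), the list is a union of $N\leq L^n/(4n)$ lists, each filling a simplex with $\mu\leq h=(1,\frac12,1,\dots,1)$; here we use $J+1\leq n$. Now $\ell=2L^n\geq8nN$, so the list fills $\Delta(L^n;1,\dots,1)$ by Theorem~\ref{packing}.

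It remains to degenerate $H^0(X,qL)$ to this simplex, which is standard (see \cite[Example~3.1]{It}). General members $D_1,\dots,D_{n-1}$ of $|L|$ cut out a flag of smooth irreducible subvarieties ending in a curve $C$. At a point of $C$, trivialize $L$ and take coordinates $x,y$ with $D_j=\{y_j=0\}$. Pass to initial terms in $y_1,\dots,y_{n-1},x$, in this order. If $x^iy^u$ arises from a section of $qL$, then $i$ is the order of vanishing of a non-zero section of $(q-\sum u_j)L|_C$. Hence $i\leq(q-\sum u_j)L^n$, and the monomial lies in $V_q(\Delta(L^n;1,\dots,1))$. We conclude by Lemma~\ref{criterion}.
\end{proof}

\begin{thebibliography}{dFKL07}

\bibitem[Bir99]{Bi}
Paul Biran.
\newblock Constructing new ample divisors out of old ones.
\newblock {\em Duke Math. J.}, 98:113--135, 1999.

\bibitem[Bru26]{Br}
Juliette Bruce.
\newblock A tropical viewpoint on the Nagata--Biran--Szemberg conjecture.
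\newblock {\em Preprint, arXiv:2610.41931}, 2026.

\bibitem[BZ03]{BZ}
Anita Buckley and Marina Zompatori.
\newblock Linear systems of plane curves with a composite number of base points of equal multiplicity.
\newblock {\em Trans. Amer. Math. Soc.}, 355:539--549, 2003.

\bibitem[CLO16]{CLO}
Izzet Coskun, John Lesieutre and John Christian Ottem.
\newblock Effective cones of cycles on blowups of projective space.
\newblock {\em Algebra Number Theory}, 10:1983--2014, 2016.

\bibitem[dFKL07]{FKL}
Tommaso de Fernex, Alex K\"uronya and Robert Lazarsfeld.
\newblock Higher cohomology of divisors on a projective variety.
\newblock {\em Math. Ann.}, 337:443--455, 2007.

\bibitem[DL05]{DL}
Cindy De Volder and Antonio Laface.
\newblock Degeneration of linear systems through fat points on $K3$ surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 357:3673--3682, 2005.

\bibitem[Dum07]{Du}
Marcin Dumnicki.
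\newblock Cutting diagram method for systems of plane curves with base points.
\newblock {\em Ann. Polon. Math.}, 90:131--143, 2007.

\bibitem[Eva05]{Ev}
Laurent Evain.
\newblock On the postulation of $s^d$ fat points in $\p^d$.
\newblock {\em J. Algebra}, 285:516--530, 2005.

\bibitem[Iar97]{Ia}
Anthony Iarrobino.
\newblock Inverse system of a symbolic power III: thin algebras and fat points.
\newblock {\em Compositio Math.}, 108:319--356, 1997.

\bibitem[Ito26]{It}
Atsushi Ito.
\newblock Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies.
\newblock {\em Preprint, arXiv:2612.12634}, 2026.

\bibitem[LU26]{LU}
Antonio Laface and Luca Ugaglia.
\newblock Maximal multipoint Seshadri constants and non-polyhedral nef cones.
\newblock {\em Preprint, arXiv:2612.07738}, 2026.

\bibitem[Ope26a]{OA1}
OpenAI.
\newblock Nagata's conjecture for plane curves.
\newblock {\em Preprint, github.com/openai/math}, September 2026.

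\bibitem[Ope26b]{OA2}
OpenAI.
\newblock Maximal multipoint Seshadri constants in higher dimensions.
\newblock {\em Preprint, github.com/openai/math}, October 2026.

\bibitem[Ope26c]{OA3}
OpenAI.
\newblock Symplectic ball packings in higher dimensions.
\newblock {\em Preprint, github.com/openai/math}, September 2026.

\bibitem[SY23]{SY}
Kyler Siegel and Yuan Yao.
\newblock On symplectic packing problems in higher dimensions.
\newblock {\em Preprint, arXiv:2312.13224}, 2023.

\end{thebibliography}

\end{document}
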